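\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}

\title[An elementary comparison of two polygons]{An elementary comparison of the Boij--Söderberg and Harder--Narasimhan polygons}
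\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anghel and Chindea showed that the Harder--Narasimhan polygon of a vector bundle on $\PP^n$ lies below the Boij--Söderberg polygon of its cohomology table. Their argument depends on the existence theorem for pure resolutions and on a hypercohomology spectral sequence. We give a short proof, valid in every characteristic, that needs neither. Its tools are the long exact sequence of a hyperplane section and the Künneth formula for a product with $\PP^1$, and it covers coherent sheaves of lower dimension at no extra cost. The same induction determines when the two polygons coincide, which extends a result of Anghel and Chindea from $\PP^2$ to $\PP^n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

We work over an algebraically closed field $K$ of arbitrary characteristic; all sheaves are coherent, and $n\ge1$. Let $F\ne0$ be a vector bundle on $\PP^n$, with cohomology table $\gamma(F)=(h^j(F(t)))_{j,t}$. By a theorem of Eisenbud and Schreyer \cite{ES09}, recalled in Section~\ref{sec:tables}, there is exactly one way to write
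\begin{equation}\label{eq:chain}
\gamma(F)=\sum_{k=1}^s q_k\,\gamma^{z^k},\qquad q_k>0,\qquad z^1<\dots<z^s .
\end{equation}
Here $\gamma^z$ is the supernatural table of rank $n!$ with integer roots $z=(z_1>\dots>z_n)$, and root sequences are compared termwise. The slope of $\gamma^z$ is $\mu(z)=-\frac1n\sum_iz_i-\frac{n+1}2$. We have numbered the chain so that $\mu(z^1)>\dots>\mu(z^s)$.

\begin{definition}[\cite{AC}]
The \emph{Boij--Söderberg polygon} of $F$ is the concave piecewise linear function $\Psi_F$ on $[0,\rk F]$ with $\Psi_F(0)=0$ whose $k$-th edge has slope $\mu(z^k)$ and width $n!\,q_k$.
\end{definition}

The Harder--Narasimhan polygon $P_F$ is built in the same way from the slopes and ranks of the Harder--Narasimhan factors. Our purpose is to give an elementary proof of the following result, which is the main theorem of Anghel and Chindea \cite[Thm.~A]{AC}.

\begin{theoremA}[Theorem~\ref{thm:main}]
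Every subsheaf $F'$ of a vector bundle $F$ on $\PP^n$ satisfies $\deg F'\le\Psi_F(\rk F')$; that is, $P_F\le\Psi_F$. If $\gamma(F)$ is proportional to one supernatural table, then $F$ is slope semistable.
\end{theoremA}

The proof compares two polynomials. Take pieces from the beginning of \eqref{eq:chain} until their total rank is $\rk F'$, and let $Q$ be the sum of their Hilbert polynomials. Then $Q(t)-\chi(F'(t))$ has degree less than $n$, and the theorem says that its coefficient of $t^{n-1}$ is nonnegative. At the roots $z_1>\dots>z_n$ of the last piece taken, the values of $Q$ are partial Euler characteristics of $F$:
\[
Q(z_r)=\sum_{j<r}(-1)^jh^j(F(z_r)).
\]
We weaken these equations to inequalities of alternating direction, and these survive two operations. An exterior product with $\OO_{\PP^1}(-w-1)$ multiplies the polynomials by $t-w$ and inserts $w$ among the roots, so the roots can be made consecutive. For consecutive roots, a hyperplane section replaces the polynomials by their first differences and deletes the last root. Neither operation changes the sign of the coefficient in question. When one root is left the sheaves have dimension at most one, and the assertion follows from $\chi\le h^0$.

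Following the equality case through this induction gives a complement, which is not needed for Theorem~A.

\begin{theoremB}[Theorem~\ref{thm:equality}, Corollary~\ref{cor:equality}]
If $F'\subset F$ is saturated and $\deg F'=\Psi_F(\rk F')$, then $F'$ and $F/F'$ are locally free, and their tables are obtained by cutting the sum \eqref{eq:chain} at rank $\rk F'$. Hence $P_F=\Psi_F$ exactly when the Harder--Narasimhan factors of $F$ are supernatural bundles whose root sequences form a chain.
\end{theoremB}

\medskip\noindent\textbf{Relation to known results.}
The proof of Theorem~A in \cite{AC} passes to the concave conjugate of $\Psi_F$ and expresses it by divided differences. It then takes a sheaf on a thickened line with a prescribed pure resolution, supplied by \cite{EFW11} and \cite[Thm.~5.1]{ES09}, finds its Betti numbers from the Herzog--Kühl equations, and estimates a spectral sequence. For arbitrary coherent sheaves it also invokes the transversality theorem of \cite{MS08}, and for sheaves of lower dimension a linear projection. All these steps are replaced here by Proposition~\ref{prop:sign}. We use the decomposition theorem in the proof of Theorem~A only because it defines $\Psi_F$; Proposition~\ref{prop:sign} and Corollary~\ref{cor:phi} do not depend on it.

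Both of our operations have precedents. Products with copies of $\PP^1$ appear in \cite[Prop.~3.8, Rem.~3.9(3)]{AC}, where they turn a bundle with a single supernatural table into an Ulrich bundle. Casanellas and Hartshorne \cite[Thm.~2.9]{CH12} prove the semistability of Ulrich bundles by hyperplane sections. Together these give the case $s=1$ of Theorem~A, and they are the closest antecedent of our argument. The final estimate on a curve is also the one used in \cite{AC}. Products of projective spaces and their linear sections underlie the construction of pure resolutions in \cite[\S5]{ES09} as well; we apply them to the pair $F'\subset F$ itself, so that no complex has to be built or pushed forward. Partial Euler characteristics and truncated long exact sequences are used in \cite[\S1]{ES10} and \cite[proof of Thm.~3.2]{ESi}, and in algebraic proofs of Morse inequalities \cite{An96}. The new ingredient is the induction hypothesis \eqref{eq:hyp}, which is stable under both operations and makes them work for every chain.

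Theorem~B is known for $s=1$ \cite[Prop.~3.8]{AC}. On $\PP^2$ its last assertion is \cite[Cor.~5.21]{AC}, and the Chern character of a Harder--Narasimhan step attaining the bound is found in \cite[Lemma~5.18]{AC}. The ``if'' direction of the last assertion is \cite[Rem.~3.9(1)]{AC} for every $n$.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:tables} introduces the polynomial $Q$. Theorem~A and its version for coherent sheaves are proved in Section~\ref{sec:main}, and Theorem~B in Section~\ref{sec:equality}.

\section{Tables and polynomials on \texorpdfstring{$\PP^n$}{Pn}}\label{sec:tables}

\subsection{Supernatural tables}
By a \emph{root sequence} of length $n$ we mean integers $y=(y_1>\dots>y_n)$. Put $p_y(t)=\prod_{i=1}^n(t-y_i)$, $y_0=+\infty$ and $y_{n+1}=-\infty$. The table $\gamma^y$ has rows $0\le j\le n$ and entries
\begin{equation}\label{eq:super}
\gamma^y_{j,t}=\begin{cases}(-1)^jp_y(t)=|p_y(t)| & \text{if } y_j>t>y_{j+1},\\ 0&\text{otherwise.}\end{cases}
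\end{equation}
A vector bundle is \emph{supernatural} if its table is a positive multiple of some $\gamma^y$.

\begin{theorem}[{\cite[Thm.~0.5]{ES09}}]\label{thm:ES}
The table of a vector bundle $F$ on $\PP^n$ has one and only one expression \eqref{eq:chain} with positive rational $q_k$.
\end{theorem}

We call $z^1<\dots<z^s$ the \emph{chain} of $F$; the zero bundle has the empty chain.

\subsection{The polynomial at a point of the polygon}
The rank and the degree of a sheaf $\cG$ on $\PP^n$ are determined by its Hilbert polynomial:
\begin{equation}\label{eq:RR}
\chi(\cG(t))=\rk\cG\,\frac{t^n}{n!}+\Big(\deg\cG+\frac{n+1}2\rk\cG\Big)\frac{t^{n-1}}{(n-1)!}+\cdots .
\end{equation}
Dots always stand for terms of lower degree. The polynomial $p_y$ has the same form, with rank $n!$ and degree $n!\,\mu(y)$. In particular $\rk F=n!\sum_kq_k$.

Let $F'\subset F$ be a subsheaf of rank $m$. Choose $1\le l\le s$ and $0\le x\le q_l$ such that $m=n!\,(q_1+\dots+q_{l-1}+x)$, and set
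\begin{equation}\label{eq:Q}
z=z^l,\qquad Q=\sum_{k<l}q_k\,p_{z^k}+x\,p_z .
\end{equation}
By the definition of $\Psi_F$, the polynomial $Q$ has the form \eqref{eq:RR} with rank $m$ and degree $\Psi_F(m)$. Therefore
\begin{equation}\label{eq:difference}
Q(t)-\chi(F'(t))=\big(\Psi_F(m)-\deg F'\big)\frac{t^{n-1}}{(n-1)!}+\cdots .
\end{equation}
For a sheaf $\cG$ on any projective space and $r\ge0$ we write
\[
\chi_r(\cG)=\sum_{0\le j<r}(-1)^jh^j(\cG).
\]

\begin{lemma}[values at the roots]\label{lem:values}
With $z$ and $Q$ as in \eqref{eq:Q}, $Q(z_r)=\chi_r(F(z_r))$ for $1\le r\le n$.
\end{lemma}

\begin{proof}
By \eqref{eq:super}, the sum $\sum_{j<r}(-1)^j\gamma^y_{j,t}$ equals $p_y(t)$ if $t\ge y_r$, and $0$ if $t\le y_r$. We have $z_r\ge z^k_r$ for $k<l$ and $z_r\le z^k_r$ for $k\ge l$. So $\chi_r(F(z_r))=\sum_{k<l}q_kp_{z^k}(z_r)$, and this is $Q(z_r)$ because $p_z(z_r)=0$.
\end{proof}

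\section{The comparison theorem}\label{sec:main}

\subsection{The induction}
Let $0\to A\to B\to C\to0$ be an exact sequence of sheaves on a projective space, and let $\rho$ be the rank of $H^r(A)\to H^r(B)$. Stop the long exact sequence at the image of this map. The alternating sum of dimensions then gives
\begin{equation}\label{eq:trunc}
\chi_r(C)=\chi_r(B)-\chi_{r+1}(A)+(-1)^r\rho .
\end{equation}

\begin{proposition}\label{prop:sign}
Let $\cF'\subset\cF$ be sheaves of dimension at most $n$ on a projective space $\PP^N$, let $z$ be a root sequence of length $n$, and let $Q\in\RR[t]$. Suppose that
\begin{equation}\label{eq:hyp}
\eps_r:=(-1)^{r-1}\big(Q(z_r)-\chi_r(\cF(z_r))\big)\ \ge\ 0\qquad(1\le r\le n),
\end{equation}
and that $Q(t)-\chi(\cF'(t))=a\,t^{n-1}+\cdots$ has degree at most $n-1$. Then $a\ge0$.
\end{proposition}

\begin{proof}
\emph{Step 1: consecutive roots.} Assume that $z_{r+1}=z_r-1$ for $1\le r<n$. We use induction on $n$. If $n=1$, then $\cF'$ has dimension at most one, so
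\begin{equation}\label{eq:curve}
\chi(\cF'(z_1))\le h^0(\cF'(z_1))\le h^0(\cF(z_1))\le Q(z_1),
\end{equation}
which says that $a\ge0$.

Let $n\ge2$ and $\cF''=\cF/\cF'$. As $K$ is infinite, some hyperplane $H$ contains no associated point of $\cF$ or of $\cF''$. For $\cG=\cF',\cF,\cF''$ we then have exact sequences
\begin{equation}\label{eq:section}
0\to\cG(t-1)\to\cG(t)\to\cG_H(t)\to0 ,
\end{equation}
and the snake lemma shows that $\cF'_H$ is a subsheaf of $\cF_H$ with quotient $\cF''_H$. These sheaves have dimension at most $n-1$. Put $Q_H(t)=Q(t)-Q(t-1)$, so that
\[
Q_H(t)-\chi(\cF'_H(t))=(n-1)\,a\,t^{n-2}+\cdots .
\]
For $1\le r<n$ apply \eqref{eq:trunc} to $0\to\cF(z_{r+1})\to\cF(z_r)\to\cF_H(z_r)\to0$, and call the rank that occurs $\rho_r$. Since $Q_H(z_r)=Q(z_r)-Q(z_{r+1})$, we obtain
\begin{equation}\label{eq:pascal}
(-1)^{r-1}\big(Q_H(z_r)-\chi_r(\cF_H(z_r))\big)=\eps_r+\eps_{r+1}+\rho_r\ \ge\ 0 .
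\end{equation}
Thus the induction hypothesis applies to $\cF'_H\subset\cF_H$, $(z_1,\dots,z_{n-1})$ and $Q_H$. It gives $(n-1)a\ge0$.

\smallskip
\emph{Step 2: inserting a root.} In general we use induction, for all $n$ and $N$ at once, on the number of integers between $z_n$ and $z_1$ that are missing from $z$. If there is none, Step~1 applies. Otherwise let $w$ be one of them, say $z_i>w>z_{i+1}$, and put
\[
\tilde z=(z_1,\dots,z_i,w,z_{i+1},\dots,z_n),\qquad \tilde Q(t)=(t-w)\,Q(t),\qquad \tilde\cG=\cG\boxtimes\OO_{\PP^1}(-w-1).
\]
Here $\cG$ is any sheaf on $\PP^N$, and we regard $\tilde\cG$ as a sheaf on $\PP^{2N+1}$ through the Segre embedding of $\PP^N\times\PP^1$. The functor $\cG\mapsto\tilde\cG$ is exact, so $\tilde\cF'\subset\tilde\cF$, and these sheaves have dimension at most $n+1$. Since $\tilde\cG(t)=\cG(t)\boxtimes\OO_{\PP^1}(t-w-1)$, the Künneth formula reads
\begin{equation}\label{eq:kunneth}
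h^j(\tilde\cG(t))=\begin{cases}(t-w)\,h^j(\cG(t))&\text{if }t\ge w,\\ (w-t)\,h^{j-1}(\cG(t))&\text{if }t\le w.\end{cases}
\end{equation}
Hence $\chi_r(\tilde\cF(t))=(t-w)\chi_r(\cF(t))$ for $t\ge w$, and $\chi_{r+1}(\tilde\cF(t))=(t-w)\chi_r(\cF(t))$ for $t\le w$. So the $n+1$ numbers \eqref{eq:hyp} for $\tilde\cF$, $\tilde z$ and $\tilde Q$ are
\[
(z_1-w)\eps_1,\ \dots,\ (z_i-w)\eps_i,\ \ 0,\ \ (w-z_{i+1})\eps_{i+1},\ \dots,\ (w-z_n)\eps_n ,
\]
and all of them are nonnegative. Moreover
\[
\tilde Q(t)-\chi(\tilde\cF'(t))=(t-w)\big(Q(t)-\chi(\cF'(t))\big)=a\,t^n+\cdots .
\]
Fewer integers are missing from $\tilde z$ than from $z$, so $a\ge0$ by induction.
\end{proof}

\subsection{The theorem}

\begin{theorem}\label{thm:main}
If $F$ is a vector bundle on $\PP^n$, then $\deg F'\le\Psi_F(\rk F')$ for all subsheaves $F'\subset F$, and $P_F\le\Psi_F$. Supernatural bundles are slope semistable.
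\end{theorem}

\begin{proof}
Take $z$ and $Q$ as in \eqref{eq:Q}. By Lemma~\ref{lem:values}, condition \eqref{eq:hyp} holds with every $\eps_r=0$. So Proposition~\ref{prop:sign} and \eqref{eq:difference} give $\Psi_F(\rk F')-\deg F'\ge0$.

The vertices of $P_F$ are points $(\rk F',\deg F')$ and $\Psi_F$ is concave, so $P_F\le\Psi_F$. If $F$ is supernatural, then $\Psi_F(m)=m\deg F/\rk F$, and the inequality is the definition of semistability.
\end{proof}

Another choice of $Q$ yields the bound for an arbitrary root sequence \cite[Thm.~3.6(a)]{AC}, together with its extensions to coherent sheaves and to sheaves of lower dimension \cite[Prop.~4.11(a), Thm.~7.2(a)]{AC}. For a sheaf $\cG$ of dimension at most $n$ on $\PP^N$, let $\rk_n\cG$ and $\deg_n\cG$ be the numbers defined by \eqref{eq:RR}.

\begin{corollary}\label{cor:phi}
For sheaves $\cF'\subset\cF$ of dimension at most $n$ on $\PP^N$ and any root sequence $z$ of length $n$,
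\[
\deg_n\cF'-\mu(z)\rk_n\cF'\ \le\ (n-1)!\sum_{r=1}^n\frac{\chi_r(\cF(z_r))}{\prod_{i\ne r}(z_r-z_i)} .
\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:sign} to
\[
Q(t)=\frac{\rk_n\cF'}{n!}\,p_z(t)+\sum_{r=1}^n\chi_r(\cF(z_r))\prod_{i\ne r}\frac{t-z_i}{z_r-z_i}.
\]
All $\eps_r$ vanish, and $(n-1)!\,a$ is the right-hand side of the inequality minus the left-hand side.
\end{proof}

\begin{remark}
By \cite[Example~5.16]{AC}, Theorem~A on $\PP^3$ does not follow from the tables of $F'$ and $F/F'$ and the obvious bounds on the ranks of the connecting maps. The additional information used above is that both operations preserve the inclusion $\cF'\subset\cF$. It enters in the middle inequality of \eqref{eq:curve}.
\end{remark}

\section{The equality cases}\label{sec:equality}

\subsection{Vanishing}
In this section we need one more standard fact: the restriction of a pure sheaf of dimension $n\ge1$ on $\PP^N$ to a general hyperplane is pure of dimension $n-1$ \cite[Cor.~1.1.14]{HL10}. We count the zero sheaf as pure of every dimension. The way vanishing is lifted from a hyperplane in the next proof goes back to Mumford \cite[Lecture~14]{Mu66}; compare also \cite[Thm.~2.9(b)]{CH12}.

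\begin{lemma}\label{lem:vanishing}
In Proposition~\ref{prop:sign}, suppose that the roots are consecutive, that $\cF''=\cF/\cF'$ is pure of dimension $n$, and that $a=0$. Then all $\eps_r$ vanish, $Q(t)=\chi(\cF'(t))$, and for $1\le r\le n$
\[
(\mathrm A_r)\quad H^r(\cF'(t))=0\ \text{ for }t\ge z_r,\qquad\qquad
(\mathrm B_r)\quad H^{r-1}(\cF''(t))=0\ \text{ for }t\le z_r .
\]
\end{lemma}

\begin{proof}
Let $H$ be a general hyperplane. We use induction on $n$ and the exact sequences
\begin{equation}\label{eq:les}
H^{j-1}(\cG_H(t))\to H^j(\cG(t-1))\to H^j(\cG(t))\to H^j(\cG_H(t)),\qquad \cG=\cF',\cF'',
\end{equation}
that come from \eqref{eq:section}. If $n=1$, then $Q(t)-\chi(\cF'(t))=a=0$ and \eqref{eq:curve} consists of equalities. So $\eps_1=0$, $H^1(\cF'(z_1))=0$ and $H^0(\cF'(z_1))=H^0(\cF(z_1))$, whence $H^0(\cF''(z_1))=0$. Since $\cF'_H$ has finite support, \eqref{eq:les} gives $(\mathrm A_1)$ and $(\mathrm B_1)$.

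Let $n\ge2$. The lemma holds for $\cF'_H\subset\cF_H$, $(z_1,\dots,z_{n-1})$ and $Q_H$. Hence all $\eps_r$ vanish by \eqref{eq:pascal}, and $c=Q(t)-\chi(\cF'(t))$ is a constant. For $r\ge2$ and $t\ge z_{r-1}=z_r+1$ the map $H^r(\cF'(t-1))\to H^r(\cF'(t))$ is injective by \eqref{eq:les}, so Serre vanishing gives $(\mathrm A_r)$. For $t\le z_1$ the map $H^0(\cF''(t-1))\to H^0(\cF''(t))$ is surjective. These groups vanish for $t\ll0$ by purity, which gives $(\mathrm B_1)$.

We now compute $c$ at each root. By $(\mathrm B_1)$ we have $Q(z_1)=h^0(\cF(z_1))=h^0(\cF'(z_1))$, so $(\mathrm A_2),\dots,(\mathrm A_n)$ give $c=h^1(\cF'(z_1))\ge0$. For $r\ge2$ the groups $H^j(\cF'(z_r))$ with $j\ge r$ vanish, so \eqref{eq:trunc} gives
\begin{equation}\label{eq:c}
\chi_r(\cF''(z_r))=\chi_r(\cF(z_r))-\chi(\cF'(z_r))=c .
\end{equation}
For $r=2$ this reads $c=-h^1(\cF''(z_2))\le0$. Thus $c=0$ and $H^1(\cF'(z_1))=0$. Now $(\mathrm A_1)$ follows from \eqref{eq:les}, because $H^1(\cF'_H(t))=0$ for $t\ge z_1$.

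Finally let $r\ge2$, and assume $(\mathrm B_1),\dots,(\mathrm B_{r-1})$. Then \eqref{eq:c} reduces to $H^{r-1}(\cF''(z_r))=0$. As $H^{r-2}(\cF''_H(t))=0$ for $t\le z_{r-1}$, the sequence \eqref{eq:les} yields $(\mathrm B_r)$.
\end{proof}

\subsection{Cutting the chain}
The following observation is contained in \cite[Rem.~3.9(1)]{AC}.

\begin{lemma}\label{lem:add}
Let $0\to F'\to F\to F''\to0$ be an exact sequence of vector bundles on $\PP^n$, and $z$ a root sequence. If all elements of the chain of $F'$ are $\le z$ and all elements of the chain of $F''$ are $\ge z$, then $\gamma(F)=\gamma(F')+\gamma(F'')$.
\end{lemma}

\begin{proof}
Let $1\le j\le n$. By \eqref{eq:super}, the connecting map $H^{j-1}(F''(t))\to H^j(F'(t))$ has zero source for $t\le z_j$ and zero target for $t\ge z_j$.
\end{proof}

\begin{theorem}\label{thm:equality}
Let $F$ be a vector bundle on $\PP^n$, and $F'\subset F$ a subsheaf with $F''=F/F'$ torsion-free and $\deg F'=\Psi_F(\rk F')$. Then $F'$ and $F''$ are locally free and, with $l$ and $x$ as in \eqref{eq:Q},
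\[
\gamma(F')=\sum_{k<l}q_k\gamma^{z^k}+x\,\gamma^{z^l},\qquad \gamma(F'')=\gamma(F)-\gamma(F').
\]
\end{theorem}

\begin{proof}
Take $z$ and $Q$ as in \eqref{eq:Q}; then $a=0$ by \eqref{eq:difference}. Let $W$ be the set of integers between $z_n$ and $z_1$ that are missing from $z$, and insert them one by one as in Step~2. This carries a sheaf $\cG$ on $\PP^n$ to a sheaf $\cG_W$ on $\PP^n\times(\PP^1)^W$, namely its pullback twisted by a line bundle. In particular $F''_W$ is torsion-free on this product, so Lemma~\ref{lem:vanishing} applies to $F'_W\subset F_W$.

Let $t\notin W$, and let $\nu(t)$ be the number of elements of $W$ greater than $t$. By \eqref{eq:kunneth}, $h^{j+\nu(t)}(\cG_W(t))$ is a positive multiple of $h^j(\cG(t))$. The root $z_r$ has position $r+\nu(z_r)$ in the completed sequence, which has length $n+|W|$ and ends with $z_n$. So the lemma gives
\begin{gather}
H^r(F'(z_r))=H^{r-1}(F''(z_r))=0\qquad(1\le r\le n),\label{eq:v1}\\
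H^j(F''(t))=0\qquad(j<n,\ t\le z_n).\label{eq:v2}
\end{gather}
For $i>0$ and $u\gg0$, the space $H^0(\mathcal Ext^i(F'',\OO)(u))=\Ext^i(F'',\OO(u))$ is dual to $H^{n-i}(F''(-u-n-1))$, which vanishes by \eqref{eq:v2}. Hence $\mathcal Ext^i(F'',\OO)=0$ for $i>0$. So $F''$ is locally free, and then so is $F'$.

Let $y$ belong to the chain of $F'$. If $y_r>z_r$ for some $r$, take the largest such $r$. Then $y_r>z_r>y_{r+1}$, so $\gamma^y_{r,z_r}>0$, contrary to \eqref{eq:v1}. Thus $y\le z$. Next let $y$ belong to the chain of $F''$. If $y_r<z_r$ for some $r$, take the smallest such $r$. Then $y_{r-1}>z_r>y_r$, so $\gamma^y_{r-1,z_r}>0$, again contrary to \eqref{eq:v1}. Thus $y\ge z$.

By Lemma~\ref{lem:add}, $\gamma(F)=\gamma(F')+\gamma(F'')$, and the union of the two chains is a chain. The uniqueness in Theorem~\ref{thm:ES} gives $\gamma(F')=\sum_{k<l}q_k\gamma^{z^k}+x'\gamma^{z^l}$ for some $x'$, and comparing ranks gives $x'=x$.
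\end{proof}

\begin{corollary}\label{cor:equality}
A vector bundle $F$ on $\PP^n$ has $P_F=\Psi_F$ exactly when its Harder--Narasimhan factors are supernatural bundles whose root sequences form a chain. The $k$-th factor then has table $q_k\gamma^{z^k}$.
\end{corollary}

\begin{proof}
Let $0=F_0\subset F_1\subset\cdots$ be the Harder--Narasimhan filtration. Suppose that $P_F=\Psi_F$. The two polygons have the same vertices, so by Theorem~\ref{thm:equality} each $F_k$ is a vector bundle with table $\sum_{i\le k}q_i\gamma^{z^i}$. The same theorem, applied to $F_{k-1}\subset F_k$, shows that $F_k/F_{k-1}$ is a vector bundle with table $q_k\gamma^{z^k}$.

Conversely, suppose that the factors are supernatural and that their root sequences form a chain. The slopes decrease, so the root sequences increase. By Lemma~\ref{lem:add} and induction along the filtration, $\gamma(F)$ is the sum of the tables of the factors. This sum is therefore \eqref{eq:chain}, and $\Psi_F=P_F$.
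\end{proof}

\section*{AI Declaration}
This paper was written by Claude, an AI model.

\end{document}
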